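\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\term}[1]{\textit{\textbf{#1}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\J}{\mathcal J}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Uniformly quasi-greedy bases]
{Uniformly quasi-greedy bases\\ in rearrangement invariant spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A basis of a Banach lattice is uniformly quasi-greedy if its greedy
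  algorithm satisfies a maximal inequality. This notion, due to
  Bern\'a, Freeman, Oikhberg, and Taylor, describes order convergence
  of the algorithm. A theorem of Tao provides such bases in $L_p$ for
  $1<p<\infty$. We settle the existence problem for $L_1[0,1]$ and
  for all other separable rearrangement invariant spaces on $[0,1]$:
  such a space has a uniformly quasi-greedy basis iff it has a bibasis
  iff its lower Boyd index exceeds one. In particular, $L_1[0,1]$ has
  none, and neither does any Banach lattice containing it as a
  sublattice.

  The negative half holds for redundant systems too. It rests on the
  fact that every convergent thresholding method reproduces all Haar
  expansions in distribution. For the positive half, we construct in
  each of these spaces, other than $L_1$, a quasi-greedy basis whose
  greedy sums are dominated by $7Mf+6\norm{f}$, where $M$ is the dyadic
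  maximal operator. Finally, we show that domination is the only
  obstruction: every separable rearrangement invariant space on
  $[0,1]$, including $L_1$, has a basis whose greedy algorithm
  converges both in norm and almost everywhere.
\end{abstract}

\maketitle

\section{Preliminaries}

\subsection*{Greedy sums}
All spaces are real. By a \term{basis} of a Banach space $Y$ we mean a
biorthogonal system $(e_i,e_i^*)$ such that $(e_i)$ has dense span and
both $(e_i)$ and $(e_i^*)$ are bounded. We say explicitly when it is a
Schauder basis. Note that $e_i^*(f)\to0$ for every $f\in Y$.

A finite set $\Lambda$ is \term{greedy for $f$ at level} $\lambda>0$ if
$\abs{e_i^*(f)}\ge\lambda$ for $i\in\Lambda$ and
$\abs{e_i^*(f)}\le\lambda$ for $i\notin\Lambda$. In this case, we call
$P_\Lambda f=\sum_{i\in\Lambda}e_i^*(f)e_i$ a \term{greedy sum} of~$f$.
The \term{greedy algorithm} lists the coefficients in order of
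decreasing modulus, breaking ties arbitrarily, and forms the sum $G_mf$
of the first $m$ terms. Each $G_mf$ is a greedy sum. However the ties
are broken, $(G_mf)_{m\ge0}$ contains all the \term{thresholded sums}
\begin{equation}\label{thr}
  T_\lambda f=\sum_{\abs{e_i^*(f)}>\lambda}e_i^*(f)e_i,
  \qquad\lambda>0.
\end{equation}
Following \cite{KT}, the basis is \term{quasi-greedy} if
$\norm{G_mf}\le C\norm{f}$ for all $f$ and~$m$. By a theorem of
Wojtaszczyk \cite{W} (see also \cite{AABW}), this happens iff
$G_mf\to f$ for every~$f$. If $Y$ is a Banach lattice, the basis is
\term{uniformly quasi-greedy} \cite{BFOT} if
\begin{displaymath}
  \Bigl\lVert\bigvee_{m=1}^n\abs{G_mf}\Bigr\rVert\le C\norm{f}
  \qquad\text{for all $f$ and $n$.}
\end{displaymath}
We refer to \cite{BFOT,Yu} for the theory of these bases and their
relation to order convergence. In a function space, $G^*f$ denotes the
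pointwise supremum of the moduli of all greedy sums of~$f$.

\subsection*{Bibases}
A Schauder basis of a Banach lattice, with partial sum projections
$P_n$, is a \term{bibasis} if $P_nf\to f$ in order for every~$f$. We
need the following part of \cite[Theorem~2.1]{TT}.

\begin{theorem}[Taylor--Troitsky]\label{bib}
  For a Schauder basis of a Banach lattice, TFAE:
  \begin{enumerate}
  \item it is a bibasis;
  \item $\sup_m\bigl\lVert\bigvee_{n\le m}\abs{P_nf}\bigr\rVert<\infty$
    for every $f$;
  \item there is a constant $C$ such that
    $\bigl\lVert\bigvee_{n\le m}\abs{P_nf}\bigr\rVert\le C\norm{f}$
    for all $f$ and~$m$.
  \end{enumerate}
\end{theorem}

\subsection*{Rearrangement invariant spaces}
Throughout, $X$ is a separable rearrangement invariant (r.i.) Banach
function space on $[0,1]$ with $\norm{\one}=1$. The facts in this
subsection are standard; see \cite[Chapter~2]{LT} and
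\cite[Chapter~II]{KPS}.

The space $X$ is order continuous, and
$\norm{f}_1\le\norm{f}\le\norm{f}_\infty$. Every functional on $X$ is
given by an integrable function, and conditional expectations are
contractions on~$X$. The Haar system $(h_n)_{n\ge1}$, with $h_1=\one$
and $\norm{h_n}_\infty=1$, is a monotone Schauder basis of~$X$. We
denote its partial sum projections by~$S_n$.

Put $\varphi(t)=\norm{\one_{[0,t]}}$ and $\psi(t)=t/\varphi(t)$. Both
functions are non-decreasing, and $\varphi(0+)=0$. Averaging over a set
$A$ of measure $\abs{A}>0$ gives
\begin{equation}\label{holder}
  \int_A\abs{f}\le\psi\bigl(\abs{A}\bigr)\norm{f}.
\end{equation}
If $\psi\ge c>0$, then $c\norm{f}\le\norm{f}_1$ for simple
functions~$f$. Hence $\psi(0+)=0$ unless $X=L_1$ with an equivalent
norm.

For $s\ge1$, let $D_sf(t)=f(t/s)$. Then $\norm{D_s}\le s$, and the
\term{lower Boyd index} of $X$ is
$p_X=\sup_{s>1}\log s/\log\norm{D_s}$. Thus $p_X>1$ iff $\norm{D_s}<s$
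for some $s>1$.

Let $Mf(t)$ be the supremum of the averages of $\abs{f}$ over the
dyadic intervals containing~$t$. The operator $M$ is of weak type
$(1,1)$, and $\abs{S_nf}\le Mf$. By the Lorentz--Shimogaki theorem, $M$
is bounded on $X$ whenever $p_X>1$.

\section{The existence theorem}

Our main result is the following.

\begin{theorem}\label{main}
  Let $X$ be a separable r.i.\ space on $[0,1]$. TFAE:
  \begin{enumerate}
  \item\label{m-uqg} $X$ has a uniformly quasi-greedy basis;
  \item\label{m-frame} there are a sequence $(e_i)$ in $X$ and a
    weak$^*$ null sequence $(e_i^*)$ in $X^*$, not necessarily
    biorthogonal, such that for every $f\in X$ the sums \eqref{thr} are
    order bounded and converge to $f$ in norm as $\lambda\to0$;
  \item\label{m-bib} $X$ has a bibasis;
  \item\label{m-haar} the Haar system is a bibasis of $X$;
  \item\label{m-boyd} $p_X>1$;
  \item\label{m-both} $X$ has a semi-normalized bibasis such that
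    $G^*f\in X$ and $\norm{G^*f}\le C\norm{f}$ for all $f\in X$.
  \end{enumerate}
\end{theorem}

Clearly, \eqref{m-both} implies \eqref{m-uqg}, \eqref{m-frame},
and~\eqref{m-bib}. In Section~\ref{sec:rep}, we deduce from a more
general fact that each of these three implies \eqref{m-haar}, and we
check that \eqref{m-haar}$\Rightarrow$\eqref{m-boyd}. The implication
\eqref{m-boyd}$\Rightarrow$\eqref{m-both} is proved in
Section~\ref{sec:constr}.

\begin{corollary}
  $L_1[0,1]$ has no uniformly quasi-greedy basis.
\end{corollary}

Order convergence of a sequence in $X$ amounts to almost everywhere
(a.e.) convergence together with a majorant in~$X$. Our second theorem,
proved in Section~\ref{sec:ae}, says that only the majorant is at issue.

\begin{theorem}\label{ae}
  Every separable r.i.\ space on $[0,1]$ has a quasi-greedy Schauder
  basis such that $G_mf\to f$ in norm and a.e.\ for every~$f$.
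\end{theorem}

\begin{remark}
  Here is how these statements relate to earlier work. Tao \cite{Tao}
  dominated thresholded wavelet expansions by the Hardy--Littlewood
  maximal function. As noted in \cite[Example~3.4]{BFOT}, this makes
  the Haar system uniformly quasi-greedy in $L_p$ for $1<p<\infty$. For
  uniformly bounded orthonormal systems with good greedy behaviour, see
  \cite{KO,N}.

  Gumenchuk, Karlova, and Popov \cite[Theorem~5.1]{GKP} proved that
  $L_1[0,1]$ has no bibasis. This does not by itself decide the greedy
  problem, because a uniformly quasi-greedy basis need not be a bibasis
  \cite[Example~3.4]{BFOT}. Nor is there an obstruction at the level of
  norms. Dilworth, Kalton, and Kutzarova \cite{DKK} constructed a
  quasi-greedy basis in every space which has a Schauder basis and a
  complemented subspace with a symmetric basis not equivalent to that
  of~$c_0$, and $L_1$ is such a space. Theorem~\ref{ae} requires no such
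  subspace, and it adds a.e.\ convergence.

  To our knowledge, the existence of uniformly quasi-greedy bases had
  not been decided for $L_1$ or for general r.i.\ spaces. The
  equivalence of \eqref{m-haar} and \eqref{m-boyd} is a form of the
  Lorentz--Shimogaki theorem, and we claim no novelty for it.
\end{remark}

\begin{example}
  Let $\alpha>0$. The Zygmund space $L(\log L)^\alpha$ has lower Boyd
  index one, so it has no uniformly quasi-greedy basis. The closure of
  $L_\infty$ in the Orlicz space $\exp L^\alpha$ has infinite Boyd
  indices. It therefore has a uniformly quasi-greedy basis, although it
  has no unconditional basis \cite[2.c]{LT}.
\end{example}

\section{Thresholding reproduces Haar expansions}\label{sec:rep}

That bases reproduce the Haar system is a classical idea of Olevskii
and of Lindenstrauss and Pe{\l}czy\'nski; see \cite{LP} and
\cite[2.c]{LT}. It is also used in~\cite{GKP}. There, successive Haar
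functions are placed in successive blocks of the basis. For the greedy
algorithm, we need to separate them by the \emph{size} of their
coefficients instead. The next lemma allows this. It is a version of
the known fact that operators into $c_0$ are narrow; see~\cite{PR}.

\begin{lemma}\label{narrow}
  Let $\Phi\colon X\to c_0$ be a bounded operator, $A$ a finite union
  of dyadic intervals, and $\delta>0$. There is a dyadic step function
  $h$ with $\abs{h}=\one_A$, $\int h=0$, and
  $\norm{\Phi h}_\infty\le\delta$.
\end{lemma}

\begin{proof}
  Split $A$ into dyadic intervals $I_1,\dots,I_m$ with
  $\norm{\Phi}\varphi(\abs{I_k})\le\delta/2$. Let $(r_n)$ be the
  Rademacher sequence. Functionals on $X$ are integrable functions, so
  $\Phi(r_n\one_{I_k})\to0$ coordinatewise as $n\to\infty$.

  Choose $n_1,\dots,n_m$ in turn, writing
  $y_k=\Phi(r_{n_k}\one_{I_k})$. Take $n_k$ so large that $r_{n_k}$ has
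  mean zero on $I_k$, and that $\abs{y_k}\le\frac{\delta}{2m}$ on the
  finitely many coordinates where $\abs{y_j}>\frac{\delta}{2m}$ for
  some $j<k$. At any coordinate, at most one of the $\abs{y_k}$ exceeds
  $\frac{\delta}{2m}$, and none exceeds $\delta/2$. Hence
  $h=\sum_kr_{n_k}\one_{I_k}$ works.
\end{proof}

\begin{theorem}\label{rep}
  Suppose that $X$ is, up to an equivalent norm, a closed sublattice of
  a Banach lattice~$Y$. Let $(e_i)$ be a sequence in $Y$ and $(e_i^*)$
  a weak$^*$ null sequence in $X^*$. Assume that $T_\lambda y\to y$ as
  $\lambda\to0$ for every dyadic step function~$y$. Then for every
  $f\in X$ and $\varepsilon>0$ there are a convergent sequence
  $g_n\to g$ in $X$ and numbers $\lambda_n\downarrow0$ such that
  $(g_n)$ has the same joint distribution as $(S_nf)$ and
  \begin{displaymath}
    \sum_{n=1}^\infty\norm{T_{\lambda_n}g-g_n}_Y\le\varepsilon.
  \end{displaymath}
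  If, instead, $(e_i)$ is a Schauder basis of $Y$, the same conclusion
  holds with suitable partial sum projections $P_{m_n}$ in place
  of~$T_{\lambda_n}$.
\end{theorem}

\begin{proof}
  By uniform boundedness, $\Phi y=\bigl(e_i^*(y)\bigr)$ defines a
  bounded operator from $X$ to~$c_0$. Write $f=\sum c_nh_n$. We will
  choose dyadic step functions $h_n'$ with $h_1'=\abs{h_2'}=\one$ and
  $\int h_n'=0$ for $n\ge2$, subject to the following rule: if
  $2\le m<n$, $\sigma=\pm1$, and $\abs{h_n}=\one_{\{h_m=\sigma\}}$,
  then $\abs{h_n'}=\one_{\{h_m'=\sigma\}}$. Any such sequence has the
  same joint distribution as~$(h_n)$. So the sums
  $g_n=\sum_{j\le n}c_jh_j'$ have the required distribution, and they
  converge in $X$ to some~$g$.

  Suppose that $h_1',\dots,h_n'$ have been chosen. Pick
  $0<\lambda_n<\lambda_{n-1}/2$, where $\lambda_0=1$, which differs
  from all the numbers $\abs{e_i^*(g_n)}$ and satisfies
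  $\norm{T_{\lambda_n}g_n-g_n}_Y<2^{-n}\varepsilon$. Since
  $\Phi g_n\in c_0$, these numbers stay a positive distance away
  from~$\lambda_n$. Therefore, when $\Phi y$ is close enough to
  $\Phi g_n$, the sums $T_{\lambda_n}y$ and $T_{\lambda_n}g_n$ run over
  the same finite set. Hence there is $\delta_n>0$ such that
  \begin{equation}\label{stable}
    \norm{\Phi(y-g_n)}_\infty\le\delta_n
    \quad\Longrightarrow\quad
    \norm{T_{\lambda_n}y-g_n}_Y\le2^{-n}\varepsilon.
  \end{equation}
  By Lemma~\ref{narrow}, we can choose $h_{n+1}'$ with the prescribed
  modulus and mean zero so that
  \begin{displaymath}
    \abs{c_{n+1}}\,\norm{\Phi h_{n+1}'}_\infty
    \le2^{-n-1}\min_{j\le n}\delta_j.
  \end{displaymath}
  When the induction is complete, $\norm{\Phi(g-g_n)}_\infty\le\delta_n$
  for every $n$, and \eqref{stable} applies to $y=g$.

  For a Schauder basis, first normalize it, so that $\Phi$ maps
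  into~$c_0$. At step $n$, choose $m_n$ with
  $\norm{P_{m_n}g_n-g_n}_Y<2^{-n}\varepsilon$. Since $P_{m_n}y$ depends
  continuously on finitely many coordinates of $\Phi y$, the analogue
  of \eqref{stable} holds, and the rest of the argument is unchanged.
\end{proof}

\begin{proof}[Proof that each of \eqref{m-uqg}, \eqref{m-frame},
  \eqref{m-bib} implies \eqref{m-haar}]
  In the first two cases, the assumptions of Theorem~\ref{rep} hold
  with $Y=X$. Given $f\in X$, apply it with $\varepsilon=1$ to get
  \begin{equation}\label{transfer}
    \Bigl\lVert\bigvee_{n\le m}\abs{S_nf}\Bigr\rVert
    =\Bigl\lVert\bigvee_{n\le m}\abs{g_n}\Bigr\rVert
    \le\Bigl\lVert\bigvee_{n\le m}\abs{T_{\lambda_n}g}\Bigr\rVert+1.
  \end{equation}
  The right-hand side is bounded in~$m$. In the third case, use
  $P_{m_n}$ instead of~$T_{\lambda_n}$. By Theorem~\ref{bib}, the Haar
  system is a bibasis.
\end{proof}

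\begin{proof}[Proof of \eqref{m-haar}$\Rightarrow$\eqref{m-boyd}]
  Let $f\ge0$ be bounded and non-increasing. The dyadic conditional
  expectations of $f$ are among the~$S_nf$. Hence Theorem~\ref{bib} and
  order continuity give $\norm{Mf}\le C\norm{f}$. The function
  $Hf(t)=\frac1t\int_0^tf$ is again bounded and non-increasing, and
  $Hf\le2Mf$. Thus $\norm{H^2f}\le4C^2\norm{f}$. On the other hand,
  \begin{displaymath}
    H^2f(t)=\int_0^1f(rt)\log\frac1r\,dr\ge\frac{\log s}{s}\,D_sf(t)
  \end{displaymath}
  for $s>1$. Bounded functions are dense in $X$, and decreasing
  rearrangements satisfy $(D_sy)^*\le D_s(y^*)$. It follows that
  $\norm{D_s}\le4C^2s/\log s$, which is less than $s$ for large~$s$.
\end{proof}

\begin{corollary}
  A Banach lattice containing a lattice isomorphic copy of $L_1[0,1]$
  has no uniformly quasi-greedy basis. In particular, a separable
  infinite-dimensional AL-space has such a basis iff it is atomic.
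\end{corollary}

\begin{proof}
  Suppose that such a lattice $Y$ has one, and apply Theorem~\ref{rep}
  with $X=L_1$. Then \eqref{transfer} holds up to a constant factor,
  with the last norm taken in~$Y$. So the Haar system is a bibasis of
  $L_1$, which contradicts $p_{L_1}=1$. A separable
  infinite-dimensional AL-space either contains $L_1[0,1]$ as a
  sublattice or is~$\ell_1$, and the unit vector basis of $\ell_1$ is
  uniformly quasi-greedy.
\end{proof}

In $L_1$, the distribution of the bad function may be prescribed.

\begin{corollary}
  Fix a quasi-greedy basis of $L_1[0,1]$, and let
  $0\le f\in L_1\setminus L\log L$. There is a function $g$ with the
  same distribution as $f$ such that $G^*g$ is not integrable.
\end{corollary}

\begin{proof}
  We may assume that $f$ is non-increasing. Then
  $2\sup_n\abs{S_nf}\ge Hf$, and
  $\int Hf=\int_0^1f(t)\log\frac1t\,dt=\infty$. Take $g$ from
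  Theorem~\ref{rep}. It has the distribution of $f$, and
  \eqref{transfer} shows that $G^*g\notin L_1$.
\end{proof}

\section{A basis dominated by the maximal function}\label{sec:constr}

Theorem~\ref{rep} shows that no choice of basis gives greedy sums a
majorant essentially smaller than the maximal function. We now attain
that majorant. As in Tao's argument \cite{Tao}, we exploit thresholds
which grow at least geometrically from one scale to the next. The
normalized Haar system lacks this feature when $\varphi$ varies slowly,
so we use a different filtration.

\begin{theorem}\label{constr}
  Suppose that $X\ne L_1$. Then $X$ has a semi-normalized Schauder
  basis with the following properties. For every $f\in X$, the partial
  sums satisfy $\abs{P_nf}\le7Mf$, and the greedy sums satisfy
  \begin{displaymath}
    \abs{P_\Lambda f}\le7Mf+6\norm{f}\one
    \qquad\text{and}\qquad
    \norm{P_\Lambda f}\le16\norm{f}.
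  \end{displaymath}
\end{theorem}

\begin{proof}
  \emph{The scales.} Since $\varphi(0+)=\psi(0+)=0$, we can choose
  powers of two $1=t_0>t_1>\cdots$ so that, with
  $\varphi_n=\varphi(t_n)$, for every $n\ge1$ we have
  \begin{gather}
    \varphi_n\le\tfrac12\varphi_{n-1}^2,\label{fast1}\\
    \varphi(s)\le2\varphi_n/\varphi_{n-1}
    \quad\Longrightarrow\quad
    \psi(s)\le2^{-n}t_{n-1}.\label{fast2}
  \end{gather}
  To arrange \eqref{fast2}, take $s_0>0$ with
  $\psi(s_0)\le2^{-n}t_{n-1}$, and then take $t_n$ so small that
  $2\varphi_n/\varphi_{n-1}<\varphi(s_0)$.

  \emph{The basis.} We define finite partitions $\mathcal P_n$ of
  $[0,1)$ into dyadic intervals of length at least~$t_n$. Put
  $B_0=[0,1)$, $B_0'=\varnothing$, and $\mathcal P_0=\J_0=\{B_0\}$. For
  $n\ge1$, take a longest interval of $\mathcal P_{n-1}$, and let $B_n$
  and $B_n'$ be its two halves. Then $\abs{B_n}\ge t_{n-1}/2\ge t_n$.
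  Let $\J_n$ be the partition of $B_n$ into dyadic intervals of
  length~$t_n$. Obtain $\mathcal P_n$ by replacing the chosen interval
  with $B_n'$ and the members of~$\J_n$. The mesh of $\mathcal P_n$
  tends to zero. Let $E_n$ be the conditional expectation with respect
  to $\mathcal P_n$, and let $E_{-1}=0$.

  For $J\in\J_n$, put
  \begin{displaymath}
    e_J=\frac1{\varphi_n}
    \Bigl(\one_J-\frac{\abs{J}}{\abs{B_n}}\one_{B_n'}\Bigr).
  \end{displaymath}
  Since $\psi$ is non-decreasing, $1\le\norm{e_J}\le2$. Given $f$,
  write $\Delta_n=E_nf-E_{n-1}f$, and let $e_J^*(f)$ be $\varphi_n$
  times the value of $\Delta_n$ on~$J$. These functionals are
  biorthogonal to the~$e_J$. For a union $A$ of members of $\J_n$, put
  \begin{displaymath}
    R_n(A):=\sum_{J\in\J_n,\ J\subseteq A}e_J^*(f)e_J
    =\Delta_n\one_A
    -\Bigl(\frac1{\abs{B_n}}\int_A\Delta_n\Bigr)\one_{B_n'}.
  \end{displaymath}
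  For $n\ge1$, the function $\Delta_n$ has mean zero, vanishes outside
  $B_n\cup B_n'$, and is constant on~$B_n'$. Hence
  $R_n(B_n)=\Delta_n$, and this is also true for $n=0$. Moreover,
  $\abs{R_n(A)}\le\abs{\Delta_n}+2E_{n-1}\abs{\Delta_n}$, so that
  \begin{equation}\label{block}
    \abs{E_{n-1}f+R_n(A)}\le E_n\abs{f}+6E_{n-1}\abs{f}.
  \end{equation}
  List the vectors $e_J$ block by block. Each partial sum has the form
  $E_{n-1}f+R_n(A)$, so it has norm at most $7\norm{f}$ and modulus at
  most~$7Mf$. The span of the $e_J$ contains all dyadic step functions.
  Thus they form a Schauder basis.

  \emph{The pointwise estimate.} Let $\norm{f}=1$, and let $\Lambda$ be
  greedy for $f$ at level~$\lambda$. Let $A_n$ be the union of the
  intervals in $\Lambda\cap\J_n$; only finitely many $A_n$ are
  non-empty. Put $\lambda_n=\lambda/\varphi_n$. Then
  $\lambda_{n+1}\ge2\lambda_n$ by~\eqref{fast1}. We have
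  $\abs{\Delta_n}\ge\lambda_n$ on $A_n$, and
  $\abs{\Delta_n}\le\lambda_n$ on $B_n\setminus A_n$. In particular,
  \begin{equation}\label{dropped}
    \abs{R_n(B_n\setminus A_n)}\le\lambda_n\quad\text{everywhere.}
  \end{equation}

  Let $k\ge0$ be the first index with $\lambda_k>1$. For $n>k$ we have
  $\lambda>\varphi_{n-1}$, and hence
  \begin{equation}\label{large}
    \lambda_n>\varphi_{n-1}/\varphi_n\ge2/\varphi_{n-1}.
  \end{equation}
  Since $\lambda_n\norm{\one_{A_n}}\le\norm{\Delta_n}\le2$, it follows
  from \eqref{large}, \eqref{fast2}, and \eqref{holder} that
  \begin{equation}\label{small}
    \int_{A_n}\abs{y}\le2^{-n}t_{n-1}\norm{y}
    \qquad(n>k,\ y\in X).
  \end{equation}
  Taking $y=\Delta_n$ and recalling that $\abs{B_n}\ge t_{n-1}/2$, we
  get $\abs{R_n(A_n)}\le4\cdot2^{-n}$ outside $A_n$, for every $n>k$.

  For each $m\ge k$, we have the identity
  \begin{displaymath}
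    P_\Lambda f=E_{m-1}f+R_m(A_m)
    -\sum_{n<m}R_n(B_n\setminus A_n)+\sum_{n>m}R_n(A_n).
  \end{displaymath}
  Put $U_m=\bigcup_{n>m}A_n$. Using \eqref{dropped} for the first sum
  and the preceding estimate for the second, we obtain
  \begin{equation}\label{cut}
    \abs{P_\Lambda f}\le\abs{E_{m-1}f+R_m(A_m)}+\sum_{n<m}\lambda_n+4
    \quad\text{outside }U_m.
  \end{equation}
  For $m=k$, the sum in \eqref{cut} is at most~$2$. By \eqref{block},
  \begin{equation}\label{outside}
    \abs{P_\Lambda f}\le E_k\abs{f}+6E_{k-1}\abs{f}+6
    \quad\text{outside }U_k.
  \end{equation}

  The set $U_k$ is the disjoint union of the sets $A_m\setminus U_m$
  with $m>k$. Fix such an~$m$. The intervals of $\mathcal P_{m-1}$ have
  length at least $t_{m-1}$, so \eqref{holder} and \eqref{large} give
  $\abs{E_{m-1}f}\le1/\varphi_{m-1}\le\lambda_m/2$. On $A_m$ we have
  $\abs{\Delta_m}\ge\lambda_m$, and therefore
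  $\sum_{n<m}\lambda_n\le\lambda_m\le2\abs{E_mf}$. Also,
  $E_{m-1}f+R_m(A_m)=E_mf$ on~$A_m$. Now \eqref{cut} yields
  \begin{equation}\label{inside}
    \abs{P_\Lambda f}\le3\abs{E_mf}+4
    \quad\text{on }A_m\setminus U_m.
  \end{equation}
  Together, \eqref{outside} and \eqref{inside} give
  $\abs{P_\Lambda f}\le7Mf+6$.

  \emph{The norm estimate.} For $m>k$ and $J\in\Lambda\cap\J_m$, put
  $J'=J\setminus U_m$. These finitely many sets partition~$U_k$. Let
  $E$ be the conditional expectation with respect to the
  $\sigma$-algebra that they generate. By \eqref{small},
  $\int_{U_m}\abs{y}\le\frac12t_m\norm{y}$ for all $y\in X$. Taking
  $y=\one$ shows that $\abs{J'}>0$. Taking $y=f$ shows that, on $J'$,
  \begin{displaymath}
    \abs{E_mf}\le\frac1{t_m}\int_{J'}\abs{f}+\frac12
    \le E\abs{f}+\frac12.
  \end{displaymath}
  Combining this with \eqref{outside} and \eqref{inside}, we find that
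  \begin{displaymath}
    \abs{P_\Lambda f}\le E_k\abs{f}+6E_{k-1}\abs{f}+3E\abs{f}+6
  \end{displaymath}
  everywhere. Hence $\norm{P_\Lambda f}\le16$.
\end{proof}

\begin{proof}[Proof of \eqref{m-boyd}$\Rightarrow$\eqref{m-both} in
  Theorem~\ref{main}]
  If $p_X>1$, then $X\ne L_1$ and $M$ is bounded on~$X$. The basis in
  Theorem~\ref{constr} is then a bibasis by Theorem~\ref{bib}, and
  $\norm{G^*f}\le\bigl(7\norm{M}+6\bigr)\norm{f}$.
\end{proof}

\section{Almost everywhere convergence}\label{sec:ae}

The space $L_1$ is not covered by Theorem~\ref{constr}. For it, we use
an instance of the construction of Dilworth, Kalton, and Kutzarova
\cite{DKK}, positioned inside the Haar system so that pointwise
estimates are available.

\begin{proposition}\label{L1}
  $L_1[0,1]$ has a quasi-greedy Schauder basis such that
  $\abs{\{G^*f>s\}}\le C\norm{f}_1/s$ for all $f$ and $s>0$.
\end{proposition}

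\begin{proof}
  For $n\ge1$, split $B_n=[2^{-n},2^{1-n})$ into a family $\J_n$ of
  $N_n=2^{n^2}$ equal intervals. Put $v_n=\one_{B_n}/\abs{B_n}$ and
  $u_J=\one_J/\abs{J}$. Remove from the Haar system all functions whose
  support $I$ satisfies $J\subsetneq I\subseteq B_n$ for some $n$ and
  some $J\in\J_n$. For a given $n$, the removed functions span the
  $\J_n$-measurable functions on $B_n$ with mean zero. Let $(x_n)$ be
  the remaining Haar functions, in their usual order and normalized
  in~$L_1$. Every generation retains at least one function, so
  $\norm{x_n}_\infty\le2^n$.

  Let $\norm{f}_1=1$. Let $w$ be the conditional expectation of $f$ on
  the intervals $J$, minus its conditional expectation on the
  intervals~$B_n$. Then $\norm{w}_1\le2$, and the Haar expansion of $w$
  consists of the removed terms of~$f$. Thus
  $y:=f-w=\sum c_nx_n$, where $\norm{y}_1\le3$ and $\abs{c_n}\le1$. For
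  $J\in\J_n$, put $w_J=\int_Jw$ and
  \begin{displaymath}
    e_J=u_J-v_n+x_n,\qquad e_J^*(f)=w_J+c_n/N_n.
  \end{displaymath}
  The same formula defines $e_J^*$ linearly on all of~$L_1$. This
  system is biorthogonal, with $\norm{e_J}_1\le3$ and
  $\norm{e_J^*}\le3$. Its span contains every Haar function, because
  $\sum_{J\in\J_n}e_J=N_nx_n$.

  Put $h=\sum_J\abs{w_J}\,\abs{e_J}$, so that $\norm{h}_1\le6$. For
  $\Gamma\subseteq\J_n$,
  \begin{equation}\label{part}
    \sum_{J\in\Gamma}e_J^*(f)e_J=\sum_{J\in\Gamma}w_Je_J+c_nz,
    \qquad z=\frac1{N_n}\sum_{J\in\Gamma}e_J.
  \end{equation}
  Here $\abs{z}\le v_n+\abs{x_n}$, and $z=x_n$ when $\Gamma=\J_n$. So,
  in the block by block order, the partial sums have norm at most
  $\norm{h}_1+\norm{y}_1+2$. Hence $(e_J)$ is a Schauder basis.

  Let $\Lambda$ be greedy for $f$ at level $\lambda$, and let $k\ge1$
  be the first index with $\lambda N_k>2$. If $n\ge k$ and
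  $J\in\Lambda\cap\J_n$, then $\abs{c_n}/N_n<\lambda/2$, and so
  $\abs{e_J^*(f)}\le2\abs{w_J}$. If $n\le k-2$, then
  $\lambda\le2/N_{n+1}$, and so
  \begin{displaymath}
    \sum_{J\in\J_n\setminus\Lambda}\abs{e_J^*(f)e_J}
    \le\lambda N_n\bigl(2v_n+\abs{x_n}\bigr)\le3\cdot2^{-n}.
  \end{displaymath}
  Now apply \eqref{part} to the full blocks with $n\le k-2$ and to
  $\Lambda\cap\J_{k-1}$. This gives
  \begin{displaymath}
    \abs{P_\Lambda f}\le\Bigl\lvert\sum_{n\le k-2}c_nx_n\Bigr\rvert
    +\abs{c_{k-1}}\bigl(v_{k-1}+\abs{x_{k-1}}\bigr)+2h+3,
  \end{displaymath}
  where the second term is absent if $k=1$. The first sum is a Haar
  partial sum of~$y$. Therefore $\norm{P_\Lambda f}_1\le20$. Since
  $\abs{c_nx_n}\le My$ and $v_n(t)\le2/t$, we also get
  \begin{displaymath}
    G^*f(t)\le2My(t)+\frac2t+2h(t)+3.
  \end{displaymath}
  The weak type estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ae}]
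  By Theorem~\ref{constr} or Proposition~\ref{L1}, $X$ has a
  quasi-greedy Schauder basis with
  $\abs{\{G^*f>s\}}\le C\norm{f}/s$. Norm convergence follows from
  Wojtaszczyk's theorem. Fix $f$ and $N$, and put $r_N=f-P_Nf$. For all
  large $m$, the sum $G_mf$ contains every non-zero term of $P_Nf$, and
  then $G_mf-P_Nf$ is a greedy sum of~$r_N$. Hence
  \begin{displaymath}
    \limsup_m\abs{G_mf-f}\le G^*r_N+\abs{r_N}.
  \end{displaymath}
  The right-hand side tends to zero in measure as $N\to\infty$. Thus
  $G_mf\to f$ a.e.
\end{proof}

Rearrangement invariance was essential in passing from a copy of the
Haar system back to the Haar system itself. This leaves the following
question.

\begin{question}
  Does every order continuous Banach lattice with a uniformly
  quasi-greedy basis have a bibasis?
\end{question}

\end{document}
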